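\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{char}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\numberwithin{equation}{section}
\title{Heights of hafnian ideals and the Erd\H os--Gallai bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $I_h(n)$ be the ideal of hafnians of the principal $2h\times2h$
submatrices of a generic symmetric $n\times n$ matrix, over a field
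whose characteristic is neither two nor three. We prove that $I_h(n)$
has height $\binom{n-h+1}{2}$ for every $n\geq3h$. In this range the
dimension of its zero locus is the Erd\H os--Gallai maximum for the
number of edges in a graph without $h$ disjoint edges. For $2h<n<3h$
we determine the dimension within a factor $17/16$, and exactly when
$n\leq2h+2$. We also prove that $I_h(2h+1)$ is a radical complete
intersection. The main step is a bound, independent of the number of
variables, for the dimension of a set of pairs of linear forms
satisfying two cubic equations in the squarefree algebra. It comes
from positivity of multidegrees in a product of two projective spaces.
\end{abstract}

\section{Introduction}

Let $X=(x_{ij})$ be a generic symmetric $n\times n$ matrix with zero
diagonal, and let $K[X]$ be the polynomial ring in its $\binom n2$
entries over a field $K$. For a set $A\subseteq[n]$ of even size, the
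hafnian $\haf X[A]$ is the sum of $\prod_{ij\in M}x_{ij}$ over all
perfect matchings $M$ of $A$. We study the ideals
\[
 I_h(n)=\bigl(\haf X[A]:|A|=2h\bigr)\subset K[X],\qquad h\geq1.
\]

The signed versions of these ideals are classical: the Pfaffians of
order $2h$ generate an ideal of height $\binom{n-2h+2}{2}$ \cite{JP}.
Ideals of permanents were studied by Laubenbacher and Swanson
\cite{LS}, Kirkup \cite{Kirkup}, and Boralevi, Carlini, Micha\l ek,
and Ventura \cite{BCMV}. Xie \cite{Xie} recently found their heights
for generic rectangular matrices, and proved that the maximal
permanents of a $k\times(k+1)$ matrix generate a radical complete
intersection. For a symmetric matrix, Chau \cite{Chau} treats the
$2\times2$ permanents. We know of no earlier determination of the
height of $I_h(n)$ for general $h$.

Permanents are hafnians of matrices with bipartite support. Passing to
arbitrary supports changes the expected answer, because two families
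of zeros now compete. All hafnians of order $2h$ vanish if every
nonzero entry has an index in a fixed set of size $h-1$. They also
vanish if the matrix is supported on one principal block of order $2h$
whose hafnian is zero. Thus, for $n\geq2h$,
\begin{equation}\label{eq:lower}
 \dim K[X]/I_h(n)\geq M(n,h):=
 \max\left\{\binom n2-\binom{n-h+1}{2},\ \binom{2h}{2}-1\right\}.
\end{equation}
The coordinate subspaces in the zero locus correspond to graphs
without $h$ disjoint edges. By the theorem of Erd\H os and Gallai
\cite{EG}, their largest dimension is given by the same maximum with
$\binom{2h-1}{2}$ as its second term. Meshulam \cite{Meshulam} relates
that theorem to linear spaces of alternating matrices of bounded rank.
Pfaffian varieties themselves are in general much larger than the
linear spaces they contain. Our first result shows that hafnian
varieties behave differently.

\begin{theorem}\label{thm:height}
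Suppose that $\ch K\neq2,3$. If $n\geq3h$, then
\[
 \hgt I_h(n)=\binom{n-h+1}{2}.
\]
That is, $\dim K[X]/I_h(n)=(h-1)n-\binom h2$.
\end{theorem}

Some lower bound on $n/h$ is necessary, since the second term in
\eqref{eq:lower} is the larger one when $h\geq2$ and $n<5h/2+1$.
Below $3h$ we obtain the following estimate.

\begin{theorem}\label{thm:middle}
Suppose that $\ch K\neq2,3$. If $2h+1\leq n\leq3h$, then
\[
 \dim K[X]/I_h(n)\leq M(n,h)+
 \min\left\{\binom{n-2h-1}{2},\binom{3h-n+1}{2}\right\}
 \leq\frac{17}{16}M(n,h).
\]
In particular, \eqref{eq:lower} is an equality for $n=2h+1$ and for
$n=2h+2$.
\end{theorem}

These theorems do not give the exact dimension for
$2h+3\leq n\leq3h-1$. That range remains open. At its lower end, for
$n=2h+1$, we can also describe the scheme structure.

\begin{theorem}\label{thm:radical}
Suppose that $\ch K\neq2,3$. For every $h\geq1$, the $2h+1$ generators
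of $I_h(2h+1)$ form a regular sequence, and the ideal is radical.
\end{theorem}

We use three tools from \cite{Xie}: normalization of a pivot entry,
the cubic relations it produces among the border entries, and
comparison with highest-weight equations. Section~\ref{sec:border}
sets them up for hafnians. The fiber estimate used for permanents is
too weak here. Section~\ref{sec:pairs} replaces it by a bound that does
not depend on $n$, valid off two loci that are controlled by a smaller
hafnian variety. The resulting recursion is solved in
Section~\ref{sec:dimension}. Section~\ref{sec:radical} proves
Theorem~\ref{thm:radical}, and Section~\ref{sec:consequences} gives
two consequences and explains the excluded characteristics.

\section{Border equations and a comparison lemma}\label{sec:border}

Dimension is unchanged by field extension, and radicality descends
along it. Through Section~\ref{sec:radical} we therefore assume that
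$K$ is algebraically closed, with $\ch K\neq2,3$.

Let $R_m=K[t_1,\ldots,t_m]/(t_1^2,\ldots,t_m^2)$, and write
$t_A=\prod_{i\in A}t_i$. We identify a vector $u\in K^m$ with the
linear form $\sum_i u_it_i$. For a symmetric $m\times m$ matrix $Y$
with zero diagonal, put
\[
 H_j(Y)=\sum_{|A|=2j}\haf Y[A]\,t_A,\qquad H_0(Y)=1.
\]
It is convenient to index by $r=h-1$. Set
\[
 V(n,r)=\{X:H_{r+1}(X)=0\},\qquad d(n,r)=\dim V(n,r),
\]
so that $V(n,r)$ is the zero locus of $I_{r+1}(n)$.

Suppose that $Y^+$ is obtained from $Y$ by adjoining a row and column
$v$. Sorting matchings by the partner of the new index gives
$H_r(Y^+)=H_r(Y)+t_{m+1}\,vH_{r-1}(Y)$. Hence, for $r\geq1$,
\begin{equation}\label{eq:one-border}
 V(m+1,r-1)=\{(Y,v):H_r(Y)=0,\ vH_{r-1}(Y)=0\}.
\end{equation}

The ideal $I_{r+1}(n)$ is homogeneous and invariant under permutations
of $[n]$. The open subscheme on which a given entry is nonzero is
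therefore isomorphic to the product of $\Gm$ and the slice
$x_{n-1,n}=1$. With $m=n-2$, a point of this slice has the form
\begin{equation}\label{eq:slice}
 X=\begin{pmatrix}
 Y&u&v\\ u^{\mathsf T}&0&1\\ v^{\mathsf T}&1&0
 \end{pmatrix}.
\end{equation}
The next lemma is the hafnian form of \cite[Lemma~2.1]{Xie}.

\begin{lemma}[Equations of the slice]\label{lem:slice}
Let $r\geq1$, and write $H_j=H_j(Y)$. The ideal of the slice is
generated by the coefficients, with respect to the monomials $t_A$, of
\begin{equation}\label{eq:generators}
 H_{r+1},\qquad H_r+uvH_{r-1},\qquad
 u^2vH_{r-1},\qquad uv^2H_{r-1}.
\end{equation}
\end{lemma}

\begin{proof}
A matching that covers both of the last two indices either joins them
to each other or joins each to an index in $[m]$. Therefore
\[
 H_{r+1}(X)=H_{r+1}+t_{n-1}\,uH_r+t_n\,vH_r
              +t_{n-1}t_n\,P,\qquad P=H_r+uvH_{r-1}.
\]
The identities $uP-uH_r=u^2vH_{r-1}$ and $vP-vH_r=uv^2H_{r-1}$ allow
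us to exchange $uH_r$ and $vH_r$ for the last two expressions in
\eqref{eq:generators}.
\end{proof}

We quote the following from \cite[Lemmas~2.2 and~4.1]{Xie}.

\begin{lemma}[Comparison with highest-weight parts]\label{lem:compare}
Give each variable of a polynomial ring over a field weight zero or
one. Let $f_1,\ldots,f_s$ be nonzero polynomials, and let $\bar f_i$
be the sum of the terms of $f_i$ of largest weight.
\begin{enumerate}
\item[\textup{(i)}] Over an algebraic closure,
 $\dim V(f_1,\ldots,f_s)\leq\dim V(\bar f_1,\ldots,\bar f_s)$.
\item[\textup{(ii)}] If $\bar f_1,\ldots,\bar f_s$ is a regular
 sequence generating a radical ideal, then $(f_1,\ldots,f_s)$ is
 radical.
\end{enumerate}
\end{lemma}

\section{Pairs of linear forms in the squarefree algebra}\label{sec:pairs}

We now study the last two equations in \eqref{eq:generators} with an
arbitrary homogeneous element in place of $H_{r-1}$. One observation
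will be used twice. Suppose that $f\in R_m$ is homogeneous, that $t_A$
has a nonzero coefficient $c$ in $f$, and that $z\in R_m$ involves only
variables outside $A$. Then
\begin{equation}\label{eq:restrict}
 zf=0\quad\Longrightarrow\quad z=0,
\end{equation}
because the part of $zf$ divisible by $t_A$ is $c\,t_Az$.

\begin{lemma}[The case without a multiplier]\label{lem:model}
Let $u,v\in K^k$ be nonzero, with $u^2v=uv^2=0$ in $R_k$. Let $T$ be
the union of their supports. Then $|T|\leq3$. If $|T|=3$, both vectors
have support $T$, and the ratios $v_i/u_i$ for $i\in T$ are the three
distinct cube roots of a nonzero scalar. In particular, the set of
such pairs has dimension at most four.
\end{lemma}

\begin{proof}
For a three-element set $E$, consider the binary cubic
\[
 \prod_{i\in E}(u_i\alpha+v_i\beta).
\]
The coefficients of $t_E$ in $u^2v$ and $uv^2$ are twice its
coefficients of $\alpha^2\beta$ and $\alpha\beta^2$. So the cubic has
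the form $a\alpha^3+b\beta^3$.

Assume that $|T|\geq3$. Call a triple $E\subseteq T$ \emph{mixed} if
neither $u$ nor $v$ vanishes identically on it. Such a triple exists.
Its cubic is nonzero, and by unique factorization it is not a scalar
multiple of $\alpha^3$ or of $\beta^3$. Hence $ab\neq0$. All six
coordinates on $E$ are then nonzero, and the ratios $v_i/u_i$ are the
cube roots of $b/a$. They have sum zero, and they are distinct because
$\ch K\neq3$.

If there were an index $j\in T\setminus E$, replacing any one member
of $E$ by $j$ would give another mixed triple. The ratio $v_j/u_j$
would then equal each of the three ratios on $E$, which is impossible.
Thus $T=E$. For this $T$ the pairs depend on four parameters, namely
$u$ and one ratio. The same dimension bound is clear when $|T|\leq2$.
\end{proof}

We also need the two-factor case of the criterion for positivity of
multidegrees in \cite[Theorem~A]{CCLMZ}. Let $Z$ be an irreducible
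closed subvariety of a product of two projective spaces, and let
$p_1,p_2$ be the dimensions of its projections. If
\begin{equation}\label{eq:multidegree}
 0\leq a\leq p_1,\qquad 0\leq b\leq p_2,\qquad a+b=\dim Z,
\end{equation}
then the multidegree of $Z$ of type $(a,b)$ is positive. Consequently
$Z$ meets $\Lambda_1\times\Lambda_2$ for all linear subspaces
$\Lambda_1,\Lambda_2$ of codimensions at most $a$ and $b$,
respectively.

\begin{proposition}[A bound independent of $m$]\label{prop:pairs}
Let $g\in R_m$ be homogeneous of degree $e$, where $m\geq e+3$. Then
\[
 \Sigma(g)=\{(u,v)\in K^m\times K^m:
       ug\neq0,\ vg\neq0,\ u^2vg=uv^2g=0\}
\]
has dimension at most $2e+4$.
\end{proposition}

\begin{proof}
We may assume $g\neq0$. First fix $v$ with $vg\neq0$. Choose a monomial
$t_A$ occurring in $vg$, so that $|A|=e+1$. If $u$ vanishes on $A$ and
$u^2vg=0$, then \eqref{eq:restrict} gives $u^2=0$, and $u$ has at most
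one nonzero coordinate. Thus the cone $\{u:u^2vg=0\}$ meets a linear
subspace of codimension $e+1$ in dimension at most one. Every
component of the cone contains the origin, so the cone has dimension
at most $e+2$. The same holds with $u$ and $v$ exchanged.

The set $\Sigma(g)$ is locally closed and stable under separate
scalings of $u$ and $v$. Suppose that it has a component of dimension
at least $2e+5$. Let $Z\subseteq\PP^{m-1}\times\PP^{m-1}$ be the
closure of the image of that component. Then $\dim Z\geq2e+3$. By the
first paragraph, both projections have fibers of dimension at most
$e+1$ on a dense open subset of $Z$. Hence
\[
 p_1\geq e+2,\qquad p_2\geq e+2,\qquad
 2e+3\leq\dim Z\leq p_1+p_2.
\]
We can therefore satisfy \eqref{eq:multidegree} with $a\geq e+1$ and
$b\geq e+2$. It follows that $Z$ meets every product
$\Lambda_1\times\Lambda_2$ whose factors have codimensions $e+1$ and
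$e+2$.

We construct such a product that misses $Z$. Choose a monomial of $g$,
and let $E$ be the set of the $m-e\geq3$ indices absent from it. The
subspace $\PP(K^E)$ has codimension $e$. The equations
$u^2vg=uv^2g=0$ hold on all of $Z$. By \eqref{eq:restrict}, every
point of
\[
 Z'=Z\cap\bigl(\PP(K^E)\times\PP(K^E)\bigr)
\]
satisfies $u^2v=uv^2=0$, so Lemma~\ref{lem:model} gives
$\dim Z'\leq2$. A general hyperplane pulled back from either factor
contains no component of a given nonempty closed set, and so lowers
its dimension. Hence a general hyperplane
$\Lambda_1\subset\PP(K^E)$ and a general subspace
$\Lambda_2\subset\PP(K^E)$ of codimension two satisfy
$Z'\cap(\Lambda_1\times\Lambda_2)=\varnothing$. Their codimensions in
$\PP^{m-1}$ are $e+1$ and $e+2$, a contradiction.
\end{proof}

\section{The dimension bounds}\label{sec:dimension}

Let $r\geq1$, $n\geq2r+3$, and $m=n-2$. In \eqref{eq:slice}, assign
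weight one to the entries of $Y$ and weight zero to those of $u$ and
$v$. Put $g=H_{r-1}(Y)$. The highest-weight parts of the last three
expressions in \eqref{eq:generators} define
\begin{equation}\label{eq:W}
 W=\{(Y,u,v):H_r(Y)=0,\ u^2vg=uv^2g=0\}.
\end{equation}
Let $W^\circ$ be the open subset of $W$ on which $ug\neq0$ and
$vg\neq0$.

\begin{proposition}\label{prop:recursion}
The fibers of the projection $W^\circ\to V(n-2,r-1)$ have dimension at
most $4r$, and
\begin{equation}\label{eq:complement}
 \dim(W\setminus W^\circ)\leq d(n-1,r-1)+n-2.
\end{equation}
Consequently,
\begin{equation}\label{eq:recursion}
 d(n,r)\leq\max\{d(n-1,r-1)+n-1,\ d(n-2,r-1)+4r+1\}.
\end{equation}
\end{proposition}

\begin{proof}
The fiber over $Y$ is $\Sigma(g)$. Here $g$ has degree $e=2r-2$ and
$m\geq e+3$, so Proposition~\ref{prop:pairs} bounds its dimension by
$4r$. At a point of $W$ with $vg=0$, the pair $(Y,v)$ lies in
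$V(n-1,r-1)$ by \eqref{eq:one-border}, and $u$ has $n-2$ coordinates.
The case $ug=0$ is symmetric. This proves \eqref{eq:complement}.

By Lemmas~\ref{lem:slice} and~\ref{lem:compare}(i), the slice has
dimension at most $\dim W$. Every nonzero point of $V(n,r)$ lies in an
open set isomorphic to the product of $\Gm$ and the slice. So
$d(n,r)\leq\dim W+1$, which gives \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:height} and~\ref{thm:middle}]
For $n\geq2r+3$ put $s=n-2r-3$, and define
\[
 b(n,r)=r(2r+3)+\sum_{i=1}^r(s-i)_+,\qquad x_+=\max(x,0).
\]
We show that $d(n,r)\leq b(n,r)$ by induction on $r$. For $r=0$ both
sides are zero. Let $r\geq1$. The pair $(n-2,r-1)$ has the same value
of $s$, and the pair $(n-1,r-1)$ has $s+1$ in its place. Using
$r(2r+3)-(r-1)(2r+1)=4r+1$, we find
\begin{align*}
 b(n,r)-b(n-2,r-1)&=4r+1+(s-r)_+\ \geq\ 4r+1,\\
 b(n,r)-b(n-1,r-1)&=4r+1-s+(s-r+1)_++(s-r)_+\\
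                  &\geq2r+s+2\ =\ n-1.
\end{align*}
Together with \eqref{eq:recursion}, these inequalities complete the
induction.

Now let $h=r+1$, so that $s=n-2h-1$. The two terms of
\eqref{eq:lower} are
\[
 M_1=r(2r+3)+rs-\binom{r+1}{2},\qquad M_2=r(2r+3).
\]
If $n\geq3h$, then $s\geq r$ and $b(n,r)=M_1$. With the lower bound
\eqref{eq:lower}, this proves Theorem~\ref{thm:height}.

If $2h+1\leq n\leq3h$, then $0\leq s\leq r$ and
\[
 b(n,r)=M_2+\binom s2=M_1+\binom{h-s}{2}.
\]
Since $h-s=3h-n+1$, this is the first inequality of
Theorem~\ref{thm:middle}. For $h=1$ the error term is zero. For
$h\geq2$, one of $s$ and $h-s$ is at most $h/2$, so the error term is
at most
\[
 \frac{h(h-2)}8\leq\frac{2h^2-h-1}{16}=\frac{M_2}{16}.
\]
Finally, $b(n,r)=M_2$ for $s\in\{0,1\}$ and every $r\geq0$. This gives
the two cases of equality.
\end{proof}

\section{Radicality in odd order}\label{sec:radical}

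The proof follows the plan of \cite[Section~5]{Xie}: establish generic
reducedness for the highest-weight equations, then lift by
Lemma~\ref{lem:compare}(ii). The fibers here have codimension two, and
we begin with their model. Throughout, we use the standard fact that a
complete intersection in a polynomial ring is unmixed, and so is
reduced as soon as it is reduced at the generic point of each
component.

\begin{lemma}\label{lem:six}
Over any field of characteristic other than two and three, the cubics
\[
 \sigma_1=v_1u_2u_3+u_1v_2u_3+u_1u_2v_3,\qquad
 \sigma_2=u_1v_2v_3+v_1u_2v_3+v_1v_2u_3
\]
form a regular sequence and generate a radical ideal.
\end{lemma}

\begin{proof}
We may pass to an algebraic closure. By Lemma~\ref{lem:model}, the
zero locus consists of the spaces $u=0$ and $v=0$, the three spaces
$u_i=v_i=0$, and a four-dimensional set $T$ on which all coordinates
are nonzero and the ratios $z_i=v_i/u_i$ are distinct. It has
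codimension two, so the cubics form a regular sequence and all
components have dimension four. Each component is therefore one of the
spaces $u_i=v_i=0$ or meets $T$.

On $u_3=v_3=0$, the Jacobian determinant with respect to $u_3,v_3$ is
\[
 (u_1v_2+v_1u_2)^2-u_1u_2v_1v_2,
\]
which is a nonzero polynomial. Near $T$, in the coordinates $(u,z)$,
the equations are equivalent to
$z_1+z_2+z_3=z_1z_2+z_1z_3+z_2z_3=0$. Their Jacobian determinant with
respect to $z_1,z_2$ is $z_1-z_2\neq0$. So the scheme has a smooth
point on every component, and it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Let $n=2r+3$. By Theorem~\ref{thm:middle}, the ideal $I_{r+1}(n)$ has
height $\binom n2-r(2r+3)=n$. Its $n$ homogeneous generators thus form
a regular sequence. We prove radicality by induction on $r$. For $r=0$
the ideal is generated by variables.

Let $r\geq1$, so that $m=2r+1$ and $H_{r+1}(Y)=0$. Of the remaining
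expressions in \eqref{eq:generators}, the first has $m$ coefficients.
The other two have one coefficient each, which we call $S_1$ and
$S_2$. The highest-weight parts of these $n$ polynomials generate
\[
 J=I_r(m)+(S_1,S_2)\subset K[Y,u,v],
\]
whose zero locus is the set $W$ in \eqref{eq:W}.

Put $\delta=(r-1)(2r+1)$. We have shown that
$d(n-2,r-1)=d(n-1,r-1)=\delta$. Proposition~\ref{prop:recursion} gives
\begin{equation}\label{eq:strict}
 \dim W^\circ\leq\delta+4r,\qquad
 \dim(W\setminus W^\circ)\leq\delta+2r+1<\delta+4r.
\end{equation}
The ambient space has dimension $\binom n2-1=\delta+4r+n$. So the $n$
generators of $J$, which are homogeneous in the usual grading, form a
regular sequence. Every component $C$ of $W$ has dimension
$\delta+4r$.

By \eqref{eq:strict}, $C$ meets $W^\circ$. The fibers of $W^\circ$ have
dimension at most $4r$, so $C$ dominates a component $B$ of
$V(m,r-1)$. Moreover $g=H_{r-1}(Y)$ does not vanish identically on $B$.
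By induction $I_r(m)$ is radical. The local ring of $K[Y]/I_r(m)$ at
the generic point of $B$ is therefore the function field $L$ of $B$.
Hence the local ring of $K[Y,u,v]/J$ at the generic point of $C$ is a
localization of
\[
 L[u,v]/(S_1,S_2).
\]

We claim that this ring is reduced. For $j=1,2$,
\[
 S_j=2\sum_{|E|=3}\haf Y\bigl[[m]\setminus E\bigr]\,\sigma_j^E,
\]
where $\sigma_j^E$ is the cubic of Lemma~\ref{lem:six} in the
coordinates indexed by $E$. Choose $E$ such that
$c=\haf Y[[m]\setminus E]$ is nonzero in $L$. Give $u_i$ and $v_i$
weight one for $i\in E$, and weight zero otherwise. The highest-weight
part of $S_j$ is then $2c\,\sigma_j^E$. Lemmas~\ref{lem:six}
and~\ref{lem:compare}(ii), applied over $L$, prove the claim.

Thus the complete intersection $J$ is generically reduced, and hence
radical. Applying Lemma~\ref{lem:compare}(ii) with the original
weights shows that the ideal of the slice is radical. The scheme
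defined by $I_{r+1}(n)$ is therefore reduced outside the origin. All
of its components have dimension $r(2r+3)>0$, so it is reduced.
\end{proof}

\section{Consequences and limitations}\label{sec:consequences}

\begin{corollary}
Let $K$ be algebraically closed with $\ch K\neq2,3$, and let
$n\geq3h$. Among linear spaces of symmetric $n\times n$ matrices with
zero diagonal in which every nonzero member has a nonzero principal
hafnian of order $2h$, the largest dimension is $\binom{n-h+1}{2}$.
\end{corollary}

\begin{proof}
These are the linear spaces meeting the cone $V(n,h-1)$ only at the
origin. Their largest dimension is the codimension of the cone, which
is given by Theorem~\ref{thm:height}.
\end{proof}

\begin{corollary}
If $\ch K\neq2,3$ and $h\geq2$, then the projective variety of
matrices of order $2h+1$ whose principal hafnians of order $2h$ all
vanish is equidimensional of degree $h^{2h+1}$.
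\end{corollary}

\begin{proof}
By Theorem~\ref{thm:radical}, its ideal is generated by a regular
sequence of $2h+1$ forms of degree $h$. Apply B\'ezout's theorem.
\end{proof}

\begin{remark}[The excluded characteristics]
In characteristic two, hafnians are Pfaffians. The height is then
$\binom{n-2h+2}{2}$, so Theorem~\ref{thm:height} fails for every
$h\geq2$. Characteristic three, which is not exceptional for the
heights of permanental ideals, must also be excluded. The matrix with
off-diagonal entries $z_iz_j$ has hafnian $3z_iz_jz_kz_l$ on the set
$\{i,j,k,l\}$. In characteristic three these matrices form an
$n$-dimensional subset of $V(n,1)$. For $n\geq6$ this exceeds the
dimension $n-1$ in Theorem~\ref{thm:height}.
\end{remark}

We expect \eqref{eq:lower} to be an equality for all $n\geq2h$ when
$\ch K\neq2,3$, but we have not proved this for $2h+3\leq n\leq3h-1$.
The recursion \eqref{eq:recursion} allows fibers of dimension $4r$
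over every component of $V(n-2,r-1)$, and this produces the error term
in Theorem~\ref{thm:middle}. The first undecided case is $h=4$,
$n=11$, where the dimension is $27$ or $28$. We also do not identify
the irreducible components, and we make no claim of radicality for
$n>2h+1$.

\end{document}
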